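\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\bH}{\mathbf H}
\newcommand{\bV}{\mathbf V}
\newcommand{\bu}{\mathbf u}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\FT}{\mathscr F}
\newcommand{\s}{\mathsf s}
\newcommand{\ii}{\mathrm i}
\newcommand{\ov}{\overline}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\nv}[1]{\|#1\|_{\bV_1}}

\begin{document}
\title[Exchange of Stability]{Exchange of Stability at the Hopf Bifurcation\\ in a Fluid-Solid Interaction Problem}
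\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A rigid body held by an undamped spring is placed in a three-dimensional Navier-Stokes stream. Bonheure, Galdi and Gazzola proved that periodic oscillations bifurcate from the equilibrium when a simple, non-resonant eigenvalue crosses the imaginary axis transversally. They left the stability of these oscillations open. We prove the nonlinear principle of exchange of stability at the first such crossing. The equilibrium loses its stability, a supercritical branch is orbitally asymptotically stable under small $W^{1,2}$ perturbations, and a subcritical branch is unstable. This holds for all values of the structural parameters and for every finite order of degeneracy of the branch, although there is no spectral gap. In the stable case, perturbations that also belong to some $L^q$, $q<2$, have an asymptotic phase. We also show that, for the existence of an analytic branch, simplicity, non-resonance and transversality can be replaced by a non-zero crossing number.

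\smallskip\noindent
{\bf Keywords.} Navier-Stokes equations, fluid-solid interaction, Hopf bifurcation, orbital stability, essential spectrum.

\noindent{\bf Primary AMS code.} 76D05, 74F10, 35B32, 35B35, 35B10.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An elastically mounted structure in a steady stream may start to vibrate once the stream is fast enough \cite{Bev,Will}. The accepted explanation is a Hopf bifurcation, and it has two parts. A periodic motion must exist beyond the critical speed. It must also attract the motions near it, since otherwise it would not be observed.

Bonheure, Galdi and Gazzola \cite{BGG} established the first part for a spring-mounted body of arbitrary shape in a liquid filling its exterior; see also \cite{Ga22}. They assume that the steady linearization is injective at a Reynolds number $\lambda_o$, and that a simple, non-resonant eigenvalue crosses the imaginary axis there with non-zero speed. Their main theorem then gives a locally unique analytic branch of periodic solutions. They single out the second part, the transfer of stability from the equilibrium to this branch, as the foremost question left open. For the equilibrium itself, stability was known under a variational condition of energy type \cite{BGG1}.

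In bounded containers the exchange of stability is classical \cite{Iu,JS,Io,CR}, and its proof rests on a spectral gap. In an exterior domain the essential spectrum reaches the origin. For flow past a fixed obstacle, bifurcating solutions were constructed in \cite{Bab,Saz,GaBif}, and spectral criteria for the stability or instability of steady flows are given in \cite{SazLin,Neu,GN}. Sazonov \cite{SazPer} studied the stability of periodic exterior flows through the spectrum of the monodromy operator. For periodic flows forced by a prescribed motion of the body, see \cite{As} and its references. Stability of autonomous oscillations without a gap has been proved for reaction-diffusion models \cite{BKSS} and for viscous shocks \cite{BSZ}. We know of no earlier proof of the exchange of stability at a Hopf bifurcation for flow past a body.

Our main result, Theorem \ref{main}, gives such a proof for the model of \cite{BGG}. Suppose that the critical pair of eigenvalues is the first to reach the imaginary axis. Then the equilibrium is nonlinearly stable on one side of $\lambda_o$ and unstable on the other. The bifurcating oscillations are orbitally asymptotically stable if they lie on the unstable side, and unstable if they lie on the stable side. We do not assume that the first Lyapunov coefficient is non-zero, and we impose no condition on the mass or on the natural frequencies of the body. The proof goes through a principle of linearized stability for periodic solutions of any size, Theorem \ref{lin}. In addition, Theorem \ref{cross} extends the existence statement of \cite{BGG} to multiple and resonant eigenvalues that cross the axis at any speed. The topological idea behind that extension is due to Alexander and Yorke, Chow, Mallet-Paret and Yorke, and Ize \cite{AY,CMY,Ize}.

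The stability proof meets three obstacles. First, the neutral Floquet exponent produced by time shifts is embedded in the essential spectrum. We remove it by letting a local functional of the perturbation drive the phase, and we estimate the resulting problem in $L^2$ in time. Second, the velocity of the body multiplies the gradient of the basic flow, whose wake has infinite energy. This term is not controlled by the dissipation. It cancels, however, against the displacement of the wake, and our norms are built on this cancellation. Third, the exponent that decides stability need not be an isolated eigenvalue. We replace it by a scalar function on a half-disc. The required Lipschitz estimate for this function holds because the wakes of the direct and the adjoint problem point in opposite directions.

As in \cite{BGG}, the spectral conditions are hypotheses. We do not verify them, or compute the direction of the bifurcation, for a particular body. We make no claim about the stability of a vertical branch, along which $\lambda\equiv\lambda_o$.

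Sections \ref{form} and \ref{func} contain the equations and the functional setting. Section \ref{far} is devoted to estimates far from the body, and Section \ref{linop} to the linearized operators. In Section \ref{gen} we prove the principle of linearized stability. The bifurcation theorems are stated and proved in Section \ref{bif}. The Appendix contains a topological lemma.

\section{Formulation of the Problem}\label{form}

The body occupies the closure $\Omega_0$ of a bounded $C^2$ domain, and the liquid fills the exterior domain $\Omega=\R^3\setminus\Omega_0$. The body translates without rotating. In a frame attached to it, the dimensionless equations of \cite{BGG} for the velocity $u$, the pressure $p$ and the displacement $\chi$ are
\begin{equation}\label{eq}
\begin{gathered}
\partial_tu-\Delta u+\nabla p=\lambda\,[\partial_1u+(\dot\chi-u)\cdot\nabla u],\qquad \Div u=0\quad\text{in }\Omega,\\
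u=\dot\chi+e_1\ \text{ on }\partial\Omega,\qquad u\to0\ \text{ as }|x|\to\infty,\\
\ddot\chi+\mathbb A\chi+\varpi\int_{\partial\Omega}\big(2\mathbb D(u)-p\,\mathbb I\big)n=0 .
\end{gathered}
\end{equation}
Here $\mathbb D(u)$ is the symmetric gradient and $n$ points into the body. The stiffness matrix $\mathbb A$ is symmetric and positive definite, and $\varpi>0$ is the mass ratio. Both are arbitrary and fixed. The Reynolds number $\lambda>0$ is the bifurcation parameter.

We look for periodic solutions of \eqref{eq} near an equilibrium, and we ask whether solutions that start near their orbits converge to them.

\section{Functional Background}\label{func}

Velocity fields are extended to $\Omega_0$ by their constant boundary value, denoted by $\hat w$. We write $\|\cdot\|_q$ for the norm of $L^q(\R^3)$ and $(\cdot,\cdot)$ for the integral of a product over $\R^3$. All pairings are extended \emph{bilinearly} to complex fields, and $^*$ denotes conjugation. The Fourier transform is $\FT$, the Helmholtz projection of $\R^3$ is $P$, and $\dot H^s$ has the norm $\||\xi|^s\FT w\|_2$.

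Let $H$ and $V$ be the spaces of solenoidal fields, constant on $\Omega_0$, that belong to $L^2$ and to $\dot H^1\subset L^6$ respectively. Put $V_1=H\cap V$ and $V_0=\{w\in V:\hat w=0\}$. The set $\cC$ of solenoidal test fields that are constant near $\Omega_0$ is dense in $H$, $V$ and $V_1$. For $w\in V$ we have $|\hat w|\le C\|\nabla w\|_2$ and $\partial_iw\in H$. Bold letters denote products with $\R^3$, for example $\bV=V\times\R^3$. With $\mathbb K=\varpi^{-1}\mathbb A$ and $W=(w,\eta)$ we set
\[
\langle w,\varphi\rangle=\int_\Omega w\cdot\varphi+\varpi^{-1}\hat w\cdot\hat\varphi,\qquad
\langle W,(\varphi,\vartheta)\rangle=\langle w,\varphi\rangle+\mathbb K\eta\cdot\vartheta,
\]
\[
\|W\|^2=\langle W,W^*\rangle,\qquad [W]^2=\|\nabla w\|_2^2+|\eta|^2,\qquad \nv W^2=\|W\|^2+[W]^2 .
\]
The same brackets denote the duality in $\bV_1\subset\bH\subset\bV_1'$. Equations are always tested on $\cC\times\R^3$.

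Define the functionals
\[
\langle Aw,\varphi\rangle=(\nabla w,\nabla\varphi),\qquad \langle\mathsf k\eta,\varphi\rangle=\mathbb K\eta\cdot\hat\varphi,\qquad
\langle b(u,w),\varphi\rangle=((u-\hat u)\cdot\nabla w,\varphi).
\]
The map $b:V\times V\to V_1'$ is bounded, and $b(u,\cdot)$ is skew-symmetric on $V_1$. For $\bu=(u,\chi)$, problem \eqref{eq} becomes
\begin{equation}\label{weak}
\bu_t+\mathscr M_\lambda(\bu)=0,\qquad \mathscr M_\lambda(\bu)=\big(Au+\mathsf k\chi+\lambda b(u,u),\ e_1-\hat u\big).
\end{equation}
If $S=(U,\Xi)\in\bV$, then $\mathscr M_\lambda(S+W)=\mathscr M_\lambda(S)+LW+N(W)$, where
\[
LW=\big(Aw+\mathsf k\eta+\lambda b(U,w)+\lambda b(w,U),\,-\hat w\big),\qquad N(W)=(\lambda b(w,w),0).
\]
The operator $L:\bV\to\bV_1'$ is bounded. Since $|\langle b(w,U),w^*\rangle|\le\|\nabla U\|_2(\|w\|_4^2+|\hat w|\|w\|_2)$, we have on $\bV_1$
\begin{equation}\label{gard}
\Re\langle LW,W^*\rangle=\|\nabla w\|_2^2+\lambda\Re\langle b(w,U),w^*\rangle\ge c\nv W^2-C\|W\|^2 .
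\end{equation}

We shall use the following known facts.
\begin{itemize}
\item[(F1)] Regard $A$ as a self-adjoint operator in $H$. For $w\in D(A)$ one has the Stokes estimate $\|D^2w\|_{L^2(\Omega)}\le C(\|Aw\|_H+\|\nabla w\|_2)$; see \cite{Hey} and \cite[Chapter V]{Gab}.
\item[(F2)] The Banach space $X=\{w\in V_0:\partial_1w\in V_0'\}$ is continuously embedded in $L^4$, and $A-\lambda\partial_1:X\to V_0'$ is an isomorphism \cite{GaFu}. For every $\lambda>0$ there is an equilibrium with velocity in $V\cap L^4$ \cite[Chapter X]{Gab}.
\item[(F3)] The Stokes tensor $\Gamma(\cdot,t)$, the kernel of $Pe^{t\Delta}$, satisfies $|D^k\Gamma(x,t)|\le C_k(|x|^2+t)^{-(3+k)/2}$ \cite{Sol}.
\end{itemize}
The space $V$ is the direct sum of $V_0$ and the span of three elements of $\cC$. Hence, by (F2), $(w,\eta)\mapsto Aw-\lambda\partial_1w+\mathsf k\eta$ is an isomorphism of $X\times\R^3$ onto $V'$.

Estimating $\|\nabla w\|_3$ and $\|w\|_\infty$ by interpolation and (F1), we get
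\begin{equation}\label{strong}
\|b(u,w)\|_H+\|b(w,u)\|_H\le C\|\nabla u\|_2\|\nabla w\|_2^{1/2}\big(\|\nabla w\|_2+\|Aw\|_H\big)^{1/2}.
\end{equation}
The usual contraction argument in $L^2(0,T;D(A))\cap W^{1,2}(0,T;H)$ therefore applies to the perturbation equations below. For data in $\bV_1$ it gives a local strong solution, which depends smoothly on the data and continues as long as its $\bV_1$ norm stays small. Uniqueness follows from \eqref{gard}.

For a Banach space $B$, the symbols $L^2(B)$, $W^{m,2}(B)$ and $C(B)$ refer to $2\pi$-periodic functions of $\tau$. We write $\oint$ for the integral over a period, $\ov W$ for the average, and $W^\sharp=W-\ov W$. Following \cite{GaBif}, we measure $\ov W$ and $W^\sharp$ differently:
\[
\cX=\{W\in L^2(\bV):W^\sharp\in L^2(\bH)\},\qquad \|W\|_\cX^2=\oint\big([W]^2+\|W^\sharp\|^2\big).
\]
We put $\|w\|_\cX=\|(w,0)\|_\cX$ and $\cE=L^2(\bV_1)\cap W^{1,2}(\bV_1')$.

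\begin{defi}
A \emph{motion} is a triple $(S,\lambda,\zeta)$, with $\lambda,\zeta>0$ and $S=(U,\Xi)$ real and $2\pi$-periodic, such that
\[
\ov U\in V\cap L^4,\qquad S^\sharp\in W^{3,2}(\bV_1),\qquad \zeta S_\tau+\mathscr M_\lambda(S)=0 .
\]
Convergence of motions refers to these norms. A non-constant motion is an \emph{oscillation}. An equilibrium is a motion for every $\zeta$.
\end{defi}

\begin{defi}\label{stab}
A motion is \emph{orbitally asymptotically stable} if there are $\varepsilon,C>0$ with the following property. Let $\theta_0\in\R$ and $\nv{W_0}\le\varepsilon$. Then the solution of \eqref{weak} with $\bu(0)=S(\theta_0)+W_0$ is global, and there is $\theta\in C^1$, with $\theta(0)=\theta_0$ and $\dot\theta\to\zeta$, such that $W=\bu-S(\theta)$ satisfies
\begin{equation}\label{concl}
\sup_{t\ge0}\nv{W}^2+\int_0^\infty[W]^2dt\le C\nv{W_0}^2,\qquad \lim_{t\to\infty}\nv{W(t)}=0 .
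\end{equation}
It has \emph{asymptotic phase} if, moreover, $\theta(t)-\zeta t$ converges whenever the velocity component $w_0$ of $W_0$ lies in $\dot H^{-\delta}$ for some $\delta>0$. This includes $w_0\in L^q$ with $1\le q<2$, and no smallness is required in these additional norms.

A motion is \emph{unstable} if there is $\varepsilon_0>0$ such that some arbitrarily small $W_0\in\bV_1$ lead to $\inf_\tau[\bu(t)-S(\tau)]\ge\varepsilon_0$ at some time $t$.
\end{defi}

Finally we need a solenoidal cut-off. Let $\Omega_0\subset B_R$. Multiplying by a cut-off function and correcting the divergence with the Bogovskii operator \cite[Section III.3]{Gab}, we obtain a linear map $\Theta:C^\infty(\R^3)\to C_0^\infty(B_{3R})$. It preserves solenoidality, satisfies $\Theta\varphi=\varphi$ on $B_{2R}$, and is bounded in each $W^{m,2}(B_{3R})$, $m\ge0$. Let $\Theta^\dagger$ be its transpose.

We write $f\simeq h$ if $f-h$ annihilates the solenoidal test fields supported in $|x|>R$. The radius $R$ may be enlarged finitely many times. Testing with $\varphi-\Theta\varphi$ shows that
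\begin{equation}\label{cut}
f\simeq0\quad\Longrightarrow\quad f-\Theta^\dagger f\ \text{ is a gradient in }\R^3 .
\end{equation}
The same test fields show that if $w\in V$ and $|\langle w,\varphi\rangle|\le C\|\varphi\|_{V_1}$ on $\cC$, then $w\in W^{-1,2}(\R^3)\cap\dot H^1\subset L^2$. In short,
\begin{equation}\label{L2}
\bV\cap\bV_1'=\bV_1 .
\end{equation}

\section{Estimates at Large Distances}\label{far}

\subsection{The Oseen Resolvent in the Whole Space}
For $\Re z\ge0$ the kernels of $(z-\Delta-\lambda\partial_1)^{-1}P$ and $(z-\Delta+\lambda\partial_1)^{-1}P$ are
\[
E_z(x)=\int_0^\infty e^{-zt}\,\Gamma(x+\lambda te_1,t)\,dt,\qquad \check E_z(x)=E_z(-x).
\]
The constants in this section are independent of $z$ and locally uniform in $\lambda>0$.

\begin{lem}\label{ker}
The kernel $E_z$ is bounded in $L^{2,\infty}\cap L^{3,\infty}$, and $D^2E_z$ is bounded in $L^{5/3}(|x|>1)$. Moreover,
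\begin{gather}
\|\nabla E_z*G\|_q\le C\|G\|_p,\qquad \tfrac1q=\tfrac1p-\tfrac14,\quad 1<p<4,\label{young}\\
\|E_z*E_{z'}\|_\infty\le C,\qquad \Re z,\ \Re z'>0.\label{double}
\end{gather}
\end{lem}

\begin{proof}
Let $d=|x+\lambda te_1|^2+t$ and $\varrho^2=|x_1|+x_2^2+x_3^2$. We have $|x|\le\sqrt d+\lambda d$. For $|x|\ge1$ this gives $d\ge c((x_1+\lambda t)^2+\varrho^2)$, and (F3) yields $|D^kE_z|\le C\varrho^{-2-k}$. For $|x|\le1$ we have $d\ge c(|x|^2+t)$, so $|D^kE_z|\le C|x|^{-1-k}$. The set $\{\varrho<a\}$ has measure $Ca^4$. This proves the first two claims and bounds $\nabla E_z$ in $L^{4/3,\infty}$. The weak Young inequality gives \eqref{young}.

By the semigroup property, $E_z*E_{z'}=\int_0^\infty k(t)\Gamma(x+\lambda te_1,t)\,dt$ with $|k(t)|\le t$. It thus suffices to bound $\int_0^\infty t(\lambda^2(t-T)^2+t)^{-3/2}dt$ uniformly in $T\in\R$. If $T>0$, the interval $[T/2,2T]$ contributes at most $2T\int_\R(\lambda^2t^2+T/2)^{-3/2}dt=8/\lambda$. In all other cases $|t-T|\ge t/2$, and $t(\lambda^2t^2/4+t)^{-3/2}$ is integrable.
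\end{proof}

\begin{lem}\label{rep}
{\rm(a)} Let $v\in\dot H^1$ be solenoidal, $\Re z\ge0$ and $|z|\le1$. Suppose that $(z-\Delta-\lambda\partial_1)v\simeq h+\Div G$ with $h\in L^{3/2}$, $G\in L^2$. Then
\[
v=E_z*(h+h_0)+\nabla E_z*(G+G_0),
\]
where $h_0,G_0$ vanish outside $B_{3R}$ and $\|h_0\|_2+\|G_0\|_2\le C(\|\nabla v\|_2+\|h\|_{3/2}+\|G\|_2)$. The same holds with $+\lambda\partial_1$ and $\check E_z$.

{\rm(b)} Let $v(t)\in\dot H^1+L^2$ be solenoidal and $f(t)\in W^{-2,2}(\R^3)$, both locally square integrable in $t$. Suppose that $(\partial_t-\Delta-\lambda\partial_1)v\simeq f$. Then $y=\FT(v-P\Theta^\dagger v)$ solves
\begin{equation}\label{ode}
y_t+(|\xi|^2-\ii\lambda\xi_1)y=h:=\FT Pf+h_0,
\end{equation}
where $h_0$ is a fixed linear function of $(v,f)$ and
\[
\sup_{|\xi|<1}\big(|h_0|+|y-\FT v|\big)\le C\big(\|v\|_{L^2(B_{3R})}+\|f\|_{W^{-2,2}}\big).
\]
\end{lem}

\begin{proof}
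Put $\mathcal O=\Delta+\lambda\partial_1$. In (a), the functional $\Theta^\dagger((z-\mathcal O)v-h-\Div G)$ is bounded on $W^{1,2}(B_{3R})$, so it has the form $h_0+\Div G_0$. By \eqref{cut}, the difference of the two sides of the asserted formula is solenoidal and its curl is annihilated by $z-\mathcal O$. The symbol of $z-\mathcal O$ does not vanish for $\xi\ne0$, so the difference is a polynomial. It lies in $L^4+L^6$, hence it is zero.

In (b), \eqref{cut} gives $\partial_t(v-P\Theta^\dagger v)-\mathcal Ov=Pf-P\Theta^\dagger(\mathcal Ov+f)$. This is \eqref{ode} with $h_0=\FT P(\mathcal O\Theta^\dagger v-\Theta^\dagger(\mathcal Ov+f))$. The bound follows because the distributions to which $P$ is applied here have fixed compact support.
\end{proof}

For low frequencies we use the notation $|y|_s^2=\int_{|\xi|<1}|\xi|^{2s}|y|^2d\xi$. Bounded functions have finite $|\cdot|_{-6/5}$ norm. By the Sobolev embedding,
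\begin{equation}\label{sob}
|\FT P\Div G|_{-6/5}+\|\Div G\|_{W^{-2,2}}\le C\|G\|_p,\qquad \tfrac32\le p\le\tfrac{30}{17}.
\end{equation}

\subsection{The Direct and the Adjoint Wake}
Far from the body it is better to use a frame that does not oscillate. Given a motion and a periodic field $v$, set
\[
v^\diamond(x,\tau)=v(x-\lambda\Xi^\sharp(\tau),\tau),\qquad v^\flat=\ov{v^\diamond},\qquad v^\natural=v^\diamond-v^\flat .
\]
Since $\zeta\Xi_\tau=\hat U-e_1$, this change of variables turns $\zeta\partial_\tau-\lambda\hat U\cdot\nabla$ into $\zeta\partial_\tau-\lambda\partial_1$. In particular,
\begin{equation}\label{inert}
(\zeta\partial_\tau-\Delta-\lambda\partial_1)U^\diamond\simeq-\lambda\Div(U^\diamond\otimes U^\diamond).
\end{equation}
The inequality $\|v(\cdot+a)-v\|_2\le|a|\|\nabla v\|_2$ gives $\|v^\natural\|_{L^2(W^{1,2})}\le C\|v\|_\cX$. It also shows that $U^\natural$ and $U^\flat-\ov U$ are bounded in $W^{1,2}$. If a sequence of motions converges to an equilibrium, then $U^\natural\to0$ in $C(W^{1,2})$, by the continuity of translations.

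\begin{lem}\label{wake}
{\rm(a)} Every motion has $U\in C(L^{5/2})$, with a uniform bound along convergent sequences of motions.

{\rm(b)} For every motion, $\nabla U(\tau)$ is bounded in $\dot H^{-1/5}$ and $\partial_\tau U^\diamond(\tau)$ is bounded in $\dot H^{-6/5}$.
\end{lem}

\begin{proof}
(a) The average of \eqref{inert} is
\[
(-\Delta-\lambda\partial_1)U^\flat\simeq-\lambda\Div\big(U^\flat\otimes U^\flat+\ov{U^\natural\otimes U^\natural}\big).
\]
Let $U'$ be $U^\flat$ multiplied by the indicator of $|x|>\rho$. By Lemma \ref{rep}(a) and \eqref{young} with $p=2$ and $p=20/13$,
\[
U^\flat=-\lambda\nabla E_0*(U'\otimes U^\flat)+f,\qquad f\in L^4\cap L^{5/2}.
\]
For large $\rho$ the norm $\|U'\|_4$ is small. Then $v\mapsto\lambda\nabla E_0*(U'\otimes v)$ is a contraction both in $L^4$ and in $L^4\cap L^{5/2}$, so $U^\flat\in L^{5/2}$. Along a convergent sequence $U^\flat$ converges in $L^4$, and $\rho$ can be kept fixed.

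(b) We have $U^\diamond\in C(L^3\cap L^6)$ and $\partial_\tau U^\diamond\in C(L^2)$, so $U^\diamond\otimes U^\diamond\in C^1(L^{3/2})$. Apply Lemma \ref{rep}(b) to \eqref{inert}. By \eqref{sob}, both $h$ and $y-\FT U^\diamond$ are $C^1$ in $\tau$ for the norm $|\cdot|_{-6/5}$. The Fourier coefficients in $\tau$ therefore satisfy $\sum_k|h_k|_{-6/5}<\infty$. Equation \eqref{ode} gives $|\xi|^2|\ov y|\le|\ov h|$, and $|k||y_k|\le C|h_k|$ for $|\xi|<\zeta/(2\lambda)$. This proves both claims near $\xi=0$. Away from $\xi=0$ they follow from the $L^2$ bounds.
\end{proof}

By (a), convergent sequences of motions converge in $C(L^3)$. Approximating $U$ by bounded fields of compact support, we find for each $\varepsilon>0$ constants $\rho,C$, uniform along such sequences, with
\begin{equation}\label{tight}
\||U||w|\|_2\le\varepsilon\|\nabla w\|_2+C\|w\|_{L^2(B_\rho)},\qquad w\in V.
\end{equation}

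Fix an even mollifier $j\in C_0^\infty(B_1)$.

\begin{lem}\label{adj}
Let $\Re z>0$, $|z|\le1$, and let $\psi\in L^2(V_1)$ satisfy
\begin{equation}\label{adjeq}
(z-\zeta\partial_\tau-\Delta+\lambda\hat U\cdot\nabla)\psi\simeq2\lambda\mathbb D(\psi)U .
\end{equation}
Then $j*\psi^\flat=\check E_z*h$ with $\|h\|_1\le C\|\psi\|_\cX$, uniformly along convergent sequences of motions. If $z$ is real, then also $\|\psi\|_{L^2(\dot H^\delta)}\le C_\delta\|\psi\|_\cX$ for $0<\delta\le1$.
\end{lem}

\begin{proof}
Let $\|\psi\|_\cX=1$. Changing frame and averaging, we get
\[
(z-\Delta+\lambda\partial_1)\psi^\flat\simeq h_1:=2\lambda\mathbb D(\psi^\flat)U^\flat+2\lambda\ov{\mathbb D(\psi^\natural)U^\natural}.
\]
By Lemma \ref{wake}, $h_1$ is bounded in $L^{10/9}\cap L^{3/2}$. Its second summand is also bounded in $L^1$. Lemma \ref{rep}(a) gives $\psi^\flat=\check E_z*(h_1+h_0)+\nabla\check E_z*G_0$. By \eqref{young} with $p=20/17$ and the bound for $D^2E_z$, the gradient $\nabla\psi^\flat$ is bounded in $L^{5/3}$ outside $B_{3R+1}$. Inside this ball it is bounded in $L^2$. Since $U^\flat\in L^{5/2}$, it follows that $h_1$ is bounded in $L^1$. We take $h=j*(h_1+h_0+\Div G_0)$.

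For real $z$ we obtain $|\FT(j*\psi^\flat)|\le C(|\xi|^2+|\xi_1|)^{-1}$, and this function has finite $|\cdot|_\delta$ norm. The high frequencies of $j*\psi^\flat$, as well as $\psi^\flat-j*\psi^\flat$ and $\psi^\natural$, are bounded in $L^2(W^{1,2})$.
\end{proof}

In the next lemma neither $v^\flat$ nor $\psi^\flat$ is assumed to be bounded in $L^2$. Their product nevertheless has a small integral.

\begin{lem}\label{two}
Consider a sequence of motions converging to an equilibrium; we omit the index. Let $z,z'$ be sequences in the unit disc with positive real parts. Let $\psi\in L^2(V_1)$ satisfy \eqref{adjeq} with $z'$ in place of $z$, and let $\|\psi\|_\cX$ be bounded. Let $v\in L^2(H)$ satisfy
\begin{equation}\label{direq}
(z-\Delta-\lambda\partial_1)v^\flat\simeq-\lambda\Div\ov{\big(U^\diamond\otimes v^\diamond+v^\diamond\otimes U^\diamond\big)},
\end{equation}
with $v^\natural$ bounded in $L^2(L^2)$ and $v^\flat\to0$ in $\dot H^1+L^2$. Then $(v^\flat,\psi^\flat)\to0$.
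\end{lem}

\begin{proof}
Put $m=j*v^\flat$. Then $m\to0$ in $\dot H^1$ and $v^\flat-m\to0$ in $L^2$. Also $U^\flat$ is bounded in $L^{10/3}$ and $U^\natural\to0$ in $C(L^{10/3})$. Mollifying \eqref{direq}, we therefore find $(z-\Delta-\lambda\partial_1)m\simeq\Div G$ with
\[
G=-\lambda j*(U^\flat\otimes m+m\otimes U^\flat)+G',\qquad G'\to0\ \text{ in }L^{5/4}\cap L^2 .
\]
In particular $G\to0$ in $L^2$. By Lemma \ref{rep}(a), $m=E_z*h_0+\nabla E_z*(G+G_0)$ with $h_0,G_0\to0$ in $L^1\cap L^2$. From \eqref{young} and interpolation between $L^{5/2}$ and $L^6$,
\[
\|m\|_{5/2}\le C\|U^\flat\|_{5/2}\|m\|_4+o(1)\le\tfrac12\|m\|_{5/2}+o(1).
\]
The left side is finite, so it tends to zero. Hence $G\to0$ in $L^{5/4}$. Lemma \ref{ker} now gives
\[
\|E_{z'}*m\|_\infty\le\|E_{z'}*E_z\|_\infty\|h_0\|_1+\|E_{z'}\|_{20/9}\|\nabla E_z*(G+G_0)\|_{20/11}\to0 .
\]
With $h$ from Lemma \ref{adj}, we deduce $(m,j*\psi^\flat)=(E_{z'}*m,h)\to0$. The remaining part of $(v^\flat,\psi^\flat)$ is $(v^\flat-j*j*v^\flat,\psi^\flat)$. The multiplier of $v\mapsto v-j*j*v$ is $O(\min\{|\xi|^2,1\})$. So the first factor tends to zero in $\dot H^{-1}$, while the second is bounded in $\dot H^1$.
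\end{proof}

\section{Analysis of the Linearized Operators}\label{linop}

\subsection{Spectral Properties of an Equilibrium}
Let $S$ be an equilibrium. A number $\sigma$ with $\Re\sigma\ge0$ is an \emph{exponent} of $S$ if $(\sigma+L)W=0$ for some $W\in\bV\setminus\{0\}$. By \eqref{L2} and Stokes regularity, $\sigma\neq0$ is an exponent exactly when $-\sigma$ is an eigenvalue of the operator $\mathscr L_2$ of \cite{BGG}. We count it with its algebraic multiplicity. Condition (H1$'$) of \cite{BGG} says that $0$ is not an exponent. The next lemma is the version, in our spaces, of results in \cite{BGG,BGG1}.

\begin{lem}\label{spec}
{\rm(a)} For $\Re\sigma\ge0$, $\sigma\ne0$, the operator $\sigma+L:\bV_1\to\bV_1'$ is Fredholm of index $0$. For large $|\sigma|$ it is invertible, and
\[
\nv W+|\sigma|\|W\|_{\bV_1'}\le C\|(\sigma+L)W\|_{\bV_1'},
\]
locally uniformly in $(S,\lambda)$. Non-zero exponents are isolated and have finite multiplicity.

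{\rm(b)} The operator $L:X\times\R^3\to V'\times\{0\}$ is Fredholm of index $0$. It is invertible if $0$ is not an exponent, and conversely.
\end{lem}

\begin{proof}
Let $a=\langle(\sigma+A-\lambda\partial_1)w,w^*\rangle$. Then $\|\nabla w\|_2^2\le|a|$ and $|\sigma|\|w\|_H^2\le2|a|+\lambda\|\nabla w\|_2\|w\|_2$. Hence $\|w\|_{V_1}^2\le C_\sigma|a|$, and $\sigma+A-\lambda\partial_1$ is invertible by the Lax--Milgram lemma. The map $w\mapsto\Div(U\otimes w+w\otimes U)$ is compact from $V$ to $V'$ by \eqref{tight}. The other terms have finite rank. This proves the Fredholm property in (a), and, with (F2), the one in (b).

The estimate follows from \eqref{gard} and $|\sigma|\|W\|^2\le|\langle(\sigma+L)W,W^*\rangle|+C\nv W^2$. The last claim of (a) is the analytic Fredholm theorem. Finally, if $LW=0$ with $W\in\bV$, the equation gives $\hat w=0$ and $\partial_1w\in V'$, so $w\in X$.
\end{proof}

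\subsection{The Floquet Operator of a Motion}
For a motion $(S,\lambda,\zeta)$ we set
\[
Q(z)=z+\zeta\partial_\tau+L(\tau),\qquad \Sigma=\{\Re z\ge0,\ |\Im z|\le\zeta/2\}.
\]
Multiplication by $e^{\ii\tau}$ conjugates $Q(z)$ with $Q(z+\ii\zeta)$. Differentiating the equation of motion gives $Q(z)S_\tau=zS_\tau$.

\begin{defi}
A number $z\in\Sigma$ is a \emph{nontrivial Floquet exponent} if $Q(z)W+\beta S_\tau=0$ for some $\beta\in\C$ and some $W\in\cX\setminus\C S_\tau$.
\end{defi}

For $z\ne0$ this means that $Q(z)$ has a kernel in $\cX$, as one sees by adding $\beta S_\tau/z$ to $W$. For an oscillation and $z=0$, it means that the exponent due to time shifts is not algebraically simple. For an equilibrium, Fourier series show that the nontrivial Floquet exponents are its exponents reduced modulo $\ii\zeta$.

The term $\hat w\cdot\nabla U$ in $LW$ need not belong to $V'$, because $U$ need not be in $L^2$. For this reason we measure a force $F=(f,g)$ by
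\[
|F|_*^2=\|f-\lambda g\cdot\nabla U(\tau)\|_{V'}^2+|g|^2,\qquad
\|F\|_\cY=\sup_{\|\varphi\|_\cX\le1}\Big|\oint\langle f-\lambda g\cdot\nabla U,\varphi\rangle\Big|+\|g\|_{L^2},
\]
where $\varphi$ ranges over $L^2(V_1)$. We have
\begin{equation}\label{Y}
c\|F\|_{L^2(\bV_1')}\le\|F\|_\cY\le C\big\||F|_*\big\|_{L^2},\qquad \|F\|_\cY\le C\|F\|_{L^2(\bV_1')}\ \text{ if }\ov F=0 .
\end{equation}
The last inequality holds because $\ov{g\cdot\nabla U}=\ov{g\cdot\nabla U^\sharp}\in V'$ when $\ov g=0$. Furthermore,
\begin{equation}\label{star}
|LW|_*\le C\nv W,\qquad |N(W)|_*\le C\nv W[W],\qquad |S_\tau|_*\le C .
\end{equation}
In the first bound the term $\hat w\cdot\nabla U$ cancels. The second follows from $\|w\|_4^2+|\hat w|\|w\|_2\le C\nv W[W]$. For the third, the equation of motion gives
\[
\zeta(U_\tau-\lambda\Xi_\tau\cdot\nabla U)=\lambda\partial_1U-AU-\mathsf k\Xi-\lambda\Div(U\otimes U).
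\]
Its average shows that $\partial_1\ov U\in V'$. Since $U^\sharp\in C(L^2)$, the right side is then bounded in $V'$.

\begin{lem}\label{fred}
{\rm(a)} If $z\ne0$, $W\in\cX$ and $Q(z)W\in L^2(\bV_1')$, then $W\in\cE$.

{\rm(b)} For $\Re z>0$ the operator $Q(z):\cE\to L^2(\bV_1')$ is Fredholm of index $0$. It is invertible for large $\Re z$, uniformly along convergent sequences of motions.
\end{lem}

\begin{proof}
For (a), apply \eqref{L2} to the averaged equation. For (b), omit the term $b(w,U)$. By the identity in \eqref{gard}, the rest of $z+L(\tau)$ is coercive on $\bV_1$. The corresponding period map is a strict contraction of $\bH$, so the periodic problem is uniquely solvable in $\cE$. The omitted term is bounded in $V_1'$ by $C(\||U||w|\|_2+|\hat w|)$. It is compact by \eqref{tight} and the Aubin--Lions lemma. The last claim follows from \eqref{gard}.
\end{proof}

The following compactness property holds up to $z=0$. It takes the place of a spectral gap.

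\begin{lem}\label{comp}
Consider a convergent sequence of motions, a bounded sequence $z_n\in\Sigma_n$, and $W_n\in\cE$ with $W_n\rightharpoonup0$ in $\cX$. Put $F_n=Q_n(z_n)W_n$.

{\rm(a)} If $\|F_n\|_\cY$ is bounded, then $\eta_n\to0$ in $L^2$, and $w_n\to0$ in $L^2(L^2(B_\rho))$ for every $\rho$.

{\rm(b)} If $\|F_n\|_\cY\to0$, then $W_n\to0$ in $\cX$.
\end{lem}

\begin{proof}
We omit the index $n$. The Fourier coefficients in $\tau$ satisfy
\[
\sum_k|z+\ii k\zeta|^2\|W_k\|_{\bV_1'}^2\le C\big(\|W\|_{L^2(\bV)}+\|F\|_\cY\big)^2,\qquad |z+\ii k\zeta|\ge\zeta|k|/2 .
\]
Since $\|W_k\|^2\le\|W_k\|_{\bV_1'}\nv{W_k}$, we have $\|W_k\|\le C(\|W_k\|_{\bV_1'}+[W_k])$, and consequently
\begin{equation}\label{modes}
|z|^2\|\ov W\|^2+\sum_{k\ne0}|k|\|W_k\|^2\le C\big(\|W\|_{L^2(\bV)}+\|F\|_\cY\big)^2 .
\end{equation}
Thus the high modes are uniformly small in $L^2(\bH)$. Rellich's theorem for each of the other modes proves (a).

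For (b), test the equation with $W^*$ and take the real part. With $d=\hat w+g=(z+\zeta\partial_\tau)\eta$ we obtain
\[
\oint\|\nabla w\|_2^2\le C\|F\|_\cY\|W\|_\cX+\lambda\oint\||U||w|\|_2\|\nabla w\|_2+\lambda\Big|\oint(d\cdot\nabla U,w^*)\Big| .
\]
The first two terms tend to zero, by (a) and \eqref{tight}. As $\ov d=z\ov\eta$, the last integral equals
\[
\oint(d\cdot\nabla U,w^{\sharp*})+\oint(d\cdot\nabla U^\sharp,\ov w^*)+2\pi(\ov\eta\cdot\nabla\ov U,z\ov w^*).
\]
After an integration by parts in the middle term, this is bounded by $C\|d\|_{L^2}\|W\|_\cX+C|\ov\eta||z|\|\ov W\|$. By (a), $d\to0$ in $L^2$ and $\ov\eta\to0$, while $|z|\|\ov W\|$ is bounded by \eqref{modes}. Hence $W\to0$ in $L^2(\bV)$, and \eqref{modes} completes the proof.
\end{proof}

\section{A General Principle of Linearized Stability}\label{gen}

\begin{theo}\label{lin}
Let $(S,\lambda,\zeta)$ be any motion.

{\rm(a)} If it has no nontrivial Floquet exponent, it is orbitally asymptotically stable with asymptotic phase.

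{\rm(b)} If it has one with positive real part, it is unstable.
\end{theo}

\subsection{The Linear Problem with a Phase Correction}
Assume the hypothesis of (a). If $S$ is an oscillation, then $S_\tau$ never vanishes, by periodicity and forward uniqueness for the linearized equation. For large $R$ we may therefore define
\[
\ell_\tau(W)=\frac{\int_{B_R}w\cdot U_\tau+\eta\cdot\Xi_\tau}{\int_{B_R}|U_\tau|^2+|\Xi_\tau|^2},\qquad\text{so that}\quad \ell_\tau(S_\tau)=1,\quad|\ell_\tau(W)|\le C[W].
\]
If $S$ is an equilibrium, we put $\ell=0$. Let $Q_\ell(z)W=Q(z)W+\ell(W)S_\tau$.

\begin{lem}\label{loop}
For $\Re z>0$ the operator $Q_\ell(z):\cE\to L^2(\bV_1')$ is invertible. If $z\in\Sigma$ and $0<\Re z\le1$, then $\|W\|_\cX\le C\|Q_\ell(z)W\|_\cY$, with $C$ independent of $z$.
\end{lem}

\begin{proof}
We first show that $Q_\ell(z)$ is injective on $\cX$ for every $z\in\Sigma$. For an equilibrium this is the hypothesis. For an oscillation, let $Q_\ell(z)W=0$ and $a=\ell(W)$. For scalar functions $c$ we have $Q(z)(cS_\tau)=(zc+\zeta c')S_\tau$. Choose the periodic $c$ of zero average with $zc+\zeta c'=a-\ov a$. Then $Q(z)(W+cS_\tau)+\ov aS_\tau=0$, so $W+cS_\tau\in\C S_\tau$. Applying $\ell$ we find $W=aS_\tau$, and the equation reduces to $(z+1)a+\zeta a'=0$. Thus $a=0$ and $W=0$.

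The added term is compact, so invertibility follows from Lemma \ref{fred}(b). If the estimate failed, there would be $z_n\to z\in\Sigma$ and $\|W_n\|_\cX=1$ with $\|Q_\ell(z_n)W_n\|_\cY\to0$. Every weak limit lies in the kernel of $Q_\ell(z)$, so $W_n\rightharpoonup0$. By \eqref{star} and Lemma \ref{comp}(a), $\ell(W_n)\to0$ in $L^2$. Then $\|Q(z_n)W_n\|_\cY\to0$, which contradicts Lemma \ref{comp}(b).
\end{proof}

\begin{lem}\label{time}
Let $W\in L^2(\tau_0,\tau_1;\bV_1)\cap W^{1,2}(\tau_0,\tau_1;\bV_1')$ solve
\begin{equation}\label{closed}
\zeta W_\tau+L(\tau)W+\ell_\tau(W)S_\tau=F .
\end{equation}
Then, with $C$ independent of $\tau_0$ and $\tau_1$,
\[
\int_{\tau_0}^{\tau_1}[W]^2\le C\Big(\|W(\tau_0)\|^2+\int_{\tau_0}^{\tau_1}|F|_*^2\Big).
\]
\end{lem}

\begin{proof}
We may take $0\le\tau_0<2\pi$ and, extending $F$ by zero, $\tau_1=\infty$. We first remove the initial value $(w_0,\eta_0)$. Let $\omega$ be a cut-off function with $\omega(\tau_0)=1$ and $\omega=0$ after $\tau_0+1$. Solve
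\[
\zeta w^0_\tau+Aw^0+\lambda b(U,w^0)=\lambda\zeta\omega'\eta_0\cdot\nabla U,\qquad w^0(\tau_0)=w_0,
\]
and put $W^0=(w^0,\omega\eta_0)$. The energy identity gives $\int[W^0]^2\le C\|W(\tau_0)\|^2$. The pair $(f,g)=\zeta W^0_\tau+LW^0$ satisfies
\[
g=\zeta\omega'\eta_0-\hat w^0,\qquad f-\lambda g\cdot\nabla U=\lambda w^0\cdot\nabla U+\omega\,\mathsf k\eta_0 .
\]
Hence $\int|(f,g)+\ell(W^0)S_\tau|_*^2\le C\|W(\tau_0)\|^2$. Subtracting $W^0$ and extending by zero, we reduce to $\tau_0=0$ and $W(0)=0$.

We now use the Floquet transform (see \cite{Ku}),
\[
\widetilde W(z,\tau)=e^{-z\tau/\zeta}\sum_{n\ge0}\mu^nW(\tau+2\pi n),\qquad \mu=e^{-2\pi z/\zeta},\quad 0\le\tau\le2\pi .
\]
By \eqref{gard}, $W$ grows at most exponentially. So for large $\Re z$ we have $\widetilde W\in\cE$ and $Q_\ell(z)\widetilde W=\widetilde F$. The function $e^{z\tau/\zeta}Q_\ell(z)^{-1}\widetilde F(z)$ is holomorphic in $\Re z>0$, and it is $\ii\zeta$-periodic by the identity theorem. It therefore continues the power series in $\mu$ to the unit disc, and the series converges there in $L^2(0,2\pi;\bV_1)$. Lemma \ref{loop}, \eqref{Y} and Parseval's identity on $|\mu|=\rho$ give, for $\rho<1$ close to $1$,
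\[
\sum_n\rho^{2n}\int_{2\pi n}^{2\pi(n+1)}[W]^2\le C\sum_n\rho^{2n}\int_{2\pi n}^{2\pi(n+1)}|F|_*^2 .
\]
Let $\rho\to1$.
\end{proof}

\subsection{Proof of Theorem \ref{lin}}\

\emph{Step 1: the dissipation.} We write $\bu=S(\theta)+W$ and solve, with initial values $W_0$ and $\theta_0$,
\begin{equation}\label{mod}
W_t+L(\theta)W+N(W)+(\dot\theta-\zeta)S_\tau(\theta)=0,\qquad \dot\theta=\frac{\zeta^2}{\zeta-a},\qquad a=\ell_\theta(W).
\end{equation}
Then $\bu$ solves \eqref{weak}. Consider an interval $[0,t_1]$ on which $\nv W\le\varepsilon_1$, with $\varepsilon_1$ small. There $|\dot\theta-\zeta|\le C[W]\le\zeta/2$. In the variable $\tau=\theta(t)$, system \eqref{mod} is \eqref{closed} with
\begin{equation}\label{F}
F=\frac a\zeta LW-\Big(1-\frac a\zeta\Big)N(W).
\end{equation}
By \eqref{star}, $|F|_*\le C\varepsilon_1[W]$. So Lemma \ref{time} gives $\int[W]^2\le C\|W_0\|^2$. Testing \eqref{mod} with $Aw$ and using \eqref{strong}, we also find $\frac d{dt}[W]^2\le C[W]^2$. Let $I_n$ be the part of our interval where $2\pi n\le\tau\le2\pi(n+1)$. The two estimates imply
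\begin{equation}\label{sum}
\sum_n\sup_{I_n}[W]^2\le C\nv{W_0}^2 .
\end{equation}

\emph{Step 2: low frequencies.} Put $v(x,t)=u(x-\lambda(\chi(t)-\ov\Xi),t)-U^\diamond(x,\theta(t))$. By \eqref{eq} and \eqref{inert},
\[
(\partial_t-\Delta-\lambda\partial_1)v\simeq-\lambda\Div G-(\dot\theta-\zeta)\partial_\tau U^\diamond,\qquad G=v\otimes v+v\otimes U^\diamond+U^\diamond\otimes v .
\]
The field $v$ is a translate of $w-D$, where $D=U(\cdot+\lambda\eta)-U$. Lemma \ref{wake} gives $\|D\|_2+\|D\|_{\dot H^{-1/5}}\le C|\eta|$. It also shows that $v$ and $U^\diamond$ are bounded in $L^{5/2}\cap L^6$. Using $w\in L^6$ and $D\in L^2$, we see that $G$ has norm at most $C[W]$ in $L^{30/17}+L^{3/2}$. Lemma \ref{rep}(b), \eqref{sob} and Lemma \ref{wake}(b) now yield \eqref{ode} with
\[
|h|_{-6/5}\le C[W],\qquad \big|\,|y|-|\FT w|\,\big|_{-1/5}\le C[W].
\]
Equation \eqref{ode} implies
\begin{equation}\label{pt}
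\partial_t|y|^2+|\xi|^2|y|^2\le|\xi|^{-2}|h|^2 .
\end{equation}
Multiply by $|\xi|^{-2\delta}$ and integrate over $|\xi|<1$ and in time. The frequencies $|\xi|\geq1$ are controlled by $[W]$. For $0\le\delta\le1/5$ we obtain
\begin{equation}\label{low}
\sup_t\|w\|_{\dot H^{-\delta}}^2+\int\|w\|_{\dot H^{1-\delta}}^2dt\le C\big(\|w_0\|_{\dot H^{-\delta}}^2+\nv{W_0}^2\big).
\end{equation}
With $\delta=0$, estimates \eqref{sum} and \eqref{low} give $\nv W\le C\nv{W_0}$ on $[0,t_1]$. For small $W_0$ the bound $\varepsilon_1$ is thus never reached, and the solution is global.

By \eqref{sum}, $[W]\to0$, so $\dot\theta\to\zeta$. By \eqref{pt}, $y(\xi,t)\to0$ for almost every $\xi$, and $|y|^2\le|y(\xi,0)|^2+\int_0^\infty|\xi|^{-2}|h|^2dt$. Dominated convergence shows that $\|w(t)\|_{\dot H^{-\delta}}\to0$ whenever the right side of \eqref{low} is finite. The case $\delta=0$ completes the proof of \eqref{concl}.

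\emph{Step 3: the phase.} Let $w_0\in\dot H^{-\delta}$, where we may assume $0<\delta\le1/5$. Since $d(\theta-\zeta t)=\zeta^{-1}a\,d\tau$, we must show that $\int^\infty a\,d\tau$ converges. For $0<z\le1$ define $\Psi=(\psi,\vartheta)\in L^2(\bV_1)$ by
\[
\oint\langle F',\Psi\rangle=\oint\ell\big(Q_\ell(z)^{-1}F'\big),\qquad F'\in L^2(\bV_1').
\]
By Lemma \ref{loop} this is bounded by $C\|F'\|_\cY$, uniformly in $z$. The choice $F'=(f,0)$ bounds $\|\psi\|_\cX$. The choice $F'=Q(z)(\varphi,0)$, with $\varphi$ supported in $|x|>R$, gives \eqref{adjeq}. So $\psi$ is bounded in $L^2(\dot H^\delta)$ by Lemma \ref{adj}. The choice $F'=(\lambda g\cdot\nabla U,g)$ and Lemma \ref{wake}(b) then bound $\vartheta$ in $L^2$. Hence $m(\tau)=[\Psi]+\|\psi\|_{\dot H^\delta}$ is bounded in $L^2(0,2\pi)$, uniformly in $z$.

Put $d=[W]+\|w\|_{\dot H^{-\delta}}$ and $e=[W]+\|w\|_{\dot H^{1-\delta}}$. By Step 2, $d\to0$ and $e$ is square integrable. We have $\|\psi\|_3\le Cm$, $|(\partial_iw,\psi)|\le Cem$ and $|(\partial_iU,\psi)|\le Cm$. For $F$ as in \eqref{F} it follows that
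\[
|\langle W,\Psi\rangle|\le Cdm,\qquad|\langle F,\Psi\rangle|\le C[W]\,e\,m .
\]
Let $\omega$ be a cut-off function equal to $1$ on $[\tau_1,\tau_2]$ and supported in $[\tau_1-1,\tau_2+1]$, with $|\omega'|\le2$. The operator $Q_\ell(z)$ maps the $2\pi$-periodization of $\omega W$ to that of $(z\omega+\zeta\omega')W+\omega F$. Therefore
\[
\int\omega a\,d\tau=\int\big\langle(z\omega+\zeta\omega')W+\omega F,\Psi\big\rangle\,d\tau .
\]
Apply the Cauchy--Schwarz inequality on each $I_n$, use \eqref{sum}, and let $z\to0$. We get
\[
\Big|\int\omega a\,d\tau\Big|\le C\sup_{\tau\ge\tau_1-1}d+C\|e\|_{L^2(\tau_1-1,\infty)} .
\]
The right side tends to zero as $\tau_1\to\infty$, and so does $a$. The Cauchy criterion proves (a).

\emph{Step 4: instability.} We follow the argument of \cite{HPW}. Near $0\in\bV_1$, the map $\bu(0)-S(0)\mapsto\bu(2\pi/\zeta)-S(0)$ has the form $x\mapsto Mx+O(\nv x^2)$. Here $M$ is the period map of the linearized equation, which sends $\bH$ into $\bV_1$.

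Let $\Re z>0$ and $\mu=e^{2\pi z/\zeta}$. Then $\mu$ is an eigenvalue of $M$ exactly when $Q(z)$ has a kernel in $\cE$. If it has none, it is invertible by Lemma \ref{fred}. Given $y\in\bV_1$, we can then add an element of $\cE$ to $(1-\tau/2\pi)y$ so as to solve $Q(z)W=0$ on $(0,2\pi)$. This gives $(1-\mu^{-1}M)W(0)=y$. Thus the spectrum of $M$ outside the closed unit disc consists of eigenvalues. By the hypothesis and Lemma \ref{fred}(a), the spectral radius $\rho$ exceeds $1$. So there is an eigenvector $Z$ whose eigenvalue $\mu$ has modulus $\rho$. We take $Z$ real if $\mu$ is real.

Let $x_k$ be the iterates of $x_0=\epsilon\Re Z$ under the nonlinear map. Since $\|M^k\|\le C\rho^{3k/2}$, induction gives
\[
\nv{x_k-\epsilon\Re(\mu^kZ)}\le C\sum_{i<k}\rho^{3(k-i)/2}(\epsilon\rho^i)^2\le C(\epsilon\rho^k)^2
\]
as long as $\epsilon\rho^k\le\epsilon_1$, with $\epsilon_1$ small and fixed. We have $MS_\tau(0)=S_\tau(0)$, so the vectors $\rho^{-k}\Re(\mu^kZ)$ keep a positive distance in $\bV$ from $\R S_\tau(0)$. The orbit of $S$ is a point or a compact embedded $C^1$ curve with this tangent at $S(0)$. Take the last $k$ with $\epsilon\rho^k\le\epsilon_1$. If $\epsilon_1$ is small enough, $S(0)+x_k$ is at distance at least $c\epsilon_1$ from the orbit, with $c$ independent of $\epsilon$. \qed

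\section{The Bifurcation Results}\label{bif}

\subsection{Reformulation of the Problem and Assumptions}
Fix an equilibrium $\s_o$ at $\lambda_o>0$, with linearization $L_o$, and a number $\zeta_0>0$. For $m\in\{0,3\}$ define
\begin{align*}
\cB^m&=\{W:\ \ov W\in X\times\R^3,\ W^\sharp\in W^{m,2}(\bV_1)\cap W^{m+1,2}(\bV_1')\},\\
\cR^m&=\{F:\ \ov F\in V'\times\{0\},\ F^\sharp\in W^{m,2}(\bV_1')\}.
\end{align*}
The form $(b,0)$ is bounded from $\cB^3\times\cB^m$ and $\cB^m\times\cB^3$ to $\cR^m$. For the oscillatory part this follows from $b:V\times V\to V_1'$. The average is the divergence of an $L^2$ tensor, because $X\subset L^4$ and the velocities of the body have zero average.

Our first assumption is the condition (H1$'$) of \cite{BGG}.
\begin{itemize}
\item[(H1)] $0$ is not an exponent of $\s_o$.
\end{itemize}
By Lemma \ref{spec}(b) and the implicit function theorem, $\s_o$ continues to an analytic branch of equilibria $\s(\lambda)\in\s_o+X\times\R^3$. Let $L_\lambda$ be the linearization at $\s(\lambda)$. If $W\in\cB^3$ solves
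\begin{equation}\label{per}
\zeta W_\tau+L_\lambda W+N(W)=0,
\end{equation}
then $\s(\lambda)+W$ is a motion. The left side of \eqref{per} is analytic in $(W,\lambda,\zeta)$ with values in $\cR^3$, and it commutes with time shifts. Lemma \ref{spec}, applied to each Fourier mode, shows that $Q_o=\zeta_0\partial_\tau+L_o:\cB^m\to\cR^m$ is Fredholm of index $0$.

For existence we use the following crossing condition.
\begin{itemize}
\item[(H2)] $\ii\zeta_0$ is an exponent of $\s_o$. For $(\lambda,\zeta)$ near $(\lambda_o,\zeta_0)$ with $\lambda\ne\lambda_o$, no $\ii k\zeta$ with $k\ge1$ is an exponent of $\s(\lambda)$. The number of exponents of $\s(\lambda)$ near $\ii\zeta_0$ with positive real part is different for $\lambda<\lambda_o$ and for $\lambda>\lambda_o$.
\end{itemize}
The hypotheses of \cite{BGG} imply (H2). Condition (H2) also allows multiple exponents, resonances at $\lambda_o$, and crossings at zero speed.

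For stability we assume that we are at the onset of instability.
\begin{itemize}
\item[(H3)] The only exponents of $\s_o$ are $\pm\ii\zeta_0$, and they are simple.
\end{itemize}
This contains (H1). Under (H3), $\ii\zeta_0$ continues analytically to a simple eigenvalue $\sigma(\lambda)$ of $-L_\lambda$. We put $\kappa(\lambda)=\Re\sigma(\lambda)$. The transversality condition of \cite{BGG} is $\kappa'(\lambda_o)\ne0$.

\subsection{The Reduced Equation and the Critical Exponent}\label{red}
Assume (H3). Let $Z,Z^\dagger\in\bV_1$ span the kernels of $\ii\zeta_0+L_o$ and of its transpose, with $\langle Z,Z^\dagger\rangle=1$. Their velocity components are non-zero, because $\zeta_0\neq0$. So we can choose complex $p,q\in\cC\times\{0\}$ with $\langle Z,p\rangle=\langle q,Z^\dagger\rangle=1$. We take $R$ so large that $B_R$ contains their supports. Put
\[
\Phi=\Re(Ze^{\ii\tau}),\qquad\mathsf q=\Re(qe^{\ii\tau}),\qquad
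\Pi W=\frac1\pi\oint\langle W,p\rangle e^{-\ii\tau},\qquad\Pi^\dagger F=\frac1\pi\oint\langle F,Z^\dagger\rangle e^{-\ii\tau}
\]
for real $W$ and $F$. Let $\Pi_1,\Pi_2$ be the complex-linear extensions of $\Re\Pi,\Im\Pi$. The kernel of $Q_o$ is spanned by $\Phi$ and $\Phi_\tau$, and its range is the kernel of $\Pi^\dagger$. Moreover $\Pi\Phi=\Pi^\dagger\Phi=\Pi^\dagger\mathsf q=1$ and $\Pi\Phi_\tau=\Pi^\dagger\Phi_\tau=\ii$. Hence
\begin{equation}\label{iso}
(W,\alpha,\beta)\mapsto(Q_oW+\beta\Phi_\tau+\alpha\mathsf q,\ \Pi_1W,\ \Pi_2W)
\end{equation}
is an isomorphism of $\cB^m\times\R^2$ onto $\cR^m\times\R^2$.

By the implicit function theorem, for $(r,\lambda)$ near $(0,\lambda_o)$ the system
\begin{equation}\label{ext}
\zeta Y_\tau+L_\lambda Y+rN(Y)+\gamma\mathsf q=0,\qquad\Pi Y=1
\end{equation}
has a unique solution $(Y,\zeta,\gamma)(r,\lambda)\in\cB^3\times\R^2$ near $(\Phi,\zeta_0,0)$, and this solution is analytic. The symmetry $(r,Y)\mapsto(-r,-Y(\cdot+\pi))$ shows that $\zeta$ and $\gamma$ are even in $r$. We obtain the oscillations
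\begin{equation}\label{osc}
S(r,\lambda)=\s(\lambda)+rY(r,\lambda),\qquad r>0,\quad\gamma(r,\lambda)=0 .
\end{equation}

Up to time shifts, these account for all small solutions $W\neq0$ of \eqref{per} with $(\lambda,\zeta)$ near $(\lambda_o,\zeta_0)$. Indeed, shift $W$ so that $\Pi W=r\ge0$. The isomorphism \eqref{iso} gives $\|W-r\Phi\|_{\cB^3}=o(\|W\|_{\cB^3})$. So $r>0$, and $Y=W/r$ is close to $\Phi$.

At $r=0$, pair the first Fourier coefficient of \eqref{ext} with the transposed eigenvector for $\sigma(\lambda)$. This gives $\sigma(\lambda)-\ii\zeta=\gamma\,(1+o(1))$, and therefore
\begin{equation}\label{kappa}
\kappa(\lambda)=\gamma(0,\lambda)(1+o(1))\qquad\text{as }\lambda\to\lambda_o .
\end{equation}

In the presence of a spectral gap, the critical Floquet exponent is asymptotic to $r\gamma_r$; compare \cite{CR}. The next result shows that the sign of this number still decides stability.

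\begin{prop}\label{crit}
Assume {\rm(H3)}, and let $S$ be an oscillation \eqref{osc} with $(r,\lambda)$ close enough to $(0,\lambda_o)$. If $\gamma_r(r,\lambda)<0$, then $S$ has no nontrivial Floquet exponent. If $\gamma_r(r,\lambda)>0$, it has a positive one.
\end{prop}

\begin{proof}
\emph{Step 1: a bordered problem.} For $W\in\cX$ and $\alpha,\beta\in\C$ consider
\begin{equation}\label{bord}
Q(z)W+\beta Y_\tau+\alpha\mathsf q=F,\qquad\Pi_1W=c_1,\quad\Pi_2W=c_2 .
\end{equation}
If $z=0$ and $\ov F=0$, the averaged equation shows that $\ov w\in X$, so $W\in\cB^0$. On $\cB^0\times\C^2$ the problem is a small perturbation of \eqref{iso}. Hence its solution is unique.

We claim that there are $z_0\in(0,1)$ and $C$, independent of $(r,\lambda)$ near $(0,\lambda_o)$, such that solutions $W\in\cE$ satisfy
\begin{equation}\label{apr}
\|W\|_\cX+|\alpha|+|\beta|\le C(\|F\|_\cY+|c_1|+|c_2|)\qquad\text{for }\Re z\ge0,\ 0<|z|\le z_0 .
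\end{equation}
Otherwise there is a sequence $(r,\lambda,z)\to(0,\lambda_o,0)$ along which the left side equals $1$ and the data tend to zero. Any weak limit lies in the kernel of \eqref{iso}, so it vanishes. Then $\alpha,\beta\to0$, and $\|Q(z)W\|_\cY\to0$ by \eqref{Y}. Lemma \ref{comp}(b) gives a contradiction.

By \eqref{apr} and Lemma \ref{fred}, problem \eqref{bord} is uniquely solvable for $\Re z>0$, $|z|\le z_0$. Let $(W(z),\alpha(z),\beta(z))$ be the solution with $(F,c_1,c_2)=(0,1,0)$. Weak limits provide solutions on the imaginary axis. They are unique in $\cX$, by Lemma \ref{fred}(a) and \eqref{apr} if $z\ne0$, and by the first paragraph if $z=0$. Thus $\alpha$ is continuous on the closed half-disc, and it is real for real $z$.

We have $S_\tau=rY_\tau$, $\Pi_1Y_\tau=0$ and $\Pi_2Y_\tau=1$. So every zero of $\alpha$ is a nontrivial Floquet exponent. Conversely, let $z$ be such an exponent in the half-disc. Subtracting a multiple of $S_\tau$ from $W$, we arrange $\Pi_2W=0$. Uniqueness forces $\Pi_1W\ne0$, and therefore $\alpha(z)=0$.

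Finally, \eqref{ext} says that $\zeta S_\tau+\mathscr M_\lambda(S)+r\gamma\mathsf q=0$ and $\Pi S=r$, for $S=\s(\lambda)+rY$ and all small $r$. Differentiating in $r$ at a zero of $\gamma$, we find
\begin{equation}\label{a0}
\alpha(0)=r\gamma_r .
\end{equation}

\emph{Step 2: difference quotients.} Let $z,z'$ lie in the half-disc and have positive real parts. Let $J(F)$ be the $\alpha$-component of the solution of \eqref{bord} at $z'$ with data $(F,0,0)$. Subtracting the problems at $z$ and $z'$ gives
\begin{equation}\label{diff}
\alpha(z)-\alpha(z')=(z'-z)\,J(W(z)).
\end{equation}
We show that $J(W(z))\to1$ along every sequence $(r,\lambda,z,z')\to(0,\lambda_o,0,0)$.

Write $J(F)=\oint\langle F,\Psi\rangle$ with $\Psi=(\psi,\vartheta)\in L^2(\bV_1)$. By \eqref{apr}, $|J(F)|\le C\|F\|_\cY$, so $\|\psi\|_\cX$ is bounded. If $\varphi$ is supported in $|x|>R$, then $\Pi_1$ and $\Pi_2$ vanish on $(\varphi,0)$, so $J(Q(z')(\varphi,0))=0$. This is \eqref{adjeq} at $z'$.

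By \eqref{apr}, the solutions with data $(\Phi,0,0)$ converge weakly to the preimage of $(\Phi,0,0)$ under \eqref{iso}. Applying $\Pi^\dagger$ to the limit equation, we get $J(\Phi)\to1$. Next, the oscillatory part of $Q(z)\Phi$ tends to zero in $L^2(\bV_1')$, and its average tends to zero in $V'\times\{0\}$. So \eqref{Y} and \eqref{apr} give $W(z)\to\Phi$ in $\cX$.

For $W\in\cE$ put $v_W=w-\lambda\eta\cdot\nabla U$, so that $W=(v_W,0)+(\lambda\eta\cdot\nabla U,\eta)$. The second summand has $\cY$-norm $\|\eta\|_{L^2}$. For the first,
\[
\oint\langle v_W,\psi\rangle=2\pi(v_W^\flat,\psi^\flat)+\oint(v_W^\natural,\psi^\natural)+(\varpi^{-1}-|\Omega_0|)\oint\hat w\cdot\hat\psi .
\]
Since $\|v_W^\natural\|_{L^2(L^2)}\le C\|W\|_\cX$, we conclude that
\begin{equation}\label{J}
|J(W)-2\pi(v_W^\flat,\psi^\flat)|\le C\|W\|_\cX .
\end{equation}
We apply this to $W(z)-\Phi$. Since $\Phi=(\phi,\eta_\Phi)$ has zero average,
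\[
v_\Phi^\flat=\ov{\phi^\diamond-\phi}-\lambda\,\ov{\eta_\Phi\cdot\nabla U^\natural}\to0\quad\text{in }\dot H^{-1}\cap L^2,
\]
and so $(v_\Phi^\flat,\psi^\flat)\to0$. It remains to treat $v=v_{W(z)}$. By what precedes, $v^\natural$ is bounded in $L^2(L^2)$ and $v^\flat\to0$ in $\dot H^1+L^2$. Put
\[
\mathscr Dw=(\zeta\partial_\tau-\Delta-\lambda\hat U\cdot\nabla)w+\lambda\Div(U\otimes w+w\otimes U).
\]
From \eqref{bord} and from the equation of motion differentiated in $x_i$, we have
\[
(z+\mathscr D)w\simeq\lambda\hat w\cdot\nabla U-\tfrac\beta rU_\tau,\qquad(z+\zeta\partial_\tau)\eta=\hat w-\tfrac\beta r\Xi_\tau,\qquad\mathscr D\partial_iU\simeq0 .
\]
Therefore $(z+\mathscr D)v\simeq-\frac\beta r(U_\tau-\lambda\Xi_\tau\cdot\nabla U)$. In the non-oscillating frame the right side is $-\frac\beta r\partial_\tau U^\diamond$, whose average is zero. Hence $v$ satisfies \eqref{direq}, and Lemma \ref{two} gives $(v^\flat,\psi^\flat)\to0$. By \eqref{J}, $J(W(z))\to1$.

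\emph{Step 3: conclusion.} Decrease $z_0$ and the neighborhood of $(0,\lambda_o)$ so that $|J(W(z))-1|\le1/2$. By \eqref{a0}, \eqref{diff} and continuity,
\[
|\alpha(z)-r\gamma_r+z|\le|z|/2\qquad\text{for }\Re z\ge0,\ |z|\le z_0 .
\]
If $\gamma_r>0$ and $r$ is small, then $\alpha(0)>0>\alpha(z_0)$, so $\alpha$ has a positive zero. If $\gamma_r<0$, then $|z-r\gamma_r|>|z|$, so $\alpha$ has no zero.

It remains to exclude exponents with $|z|\ge z_0$. Suppose that they exist along a sequence $(r,\lambda)\to(0,\lambda_o)$. By Lemma \ref{fred} they are bounded and have eigenfunctions in $\cE$, which we normalize in $\cX$. By Lemma \ref{comp}(b), a subsequence has a non-zero weak limit. So $\s_o$ has a Floquet exponent $z\ne0$ with $|\Im z|\le\zeta_0/2$. This contradicts (H3).
\end{proof}

\subsection{Existence of Oscillations and Exchange of Stability}

\begin{theo}\label{cross}
Assume {\rm(H1)} and {\rm(H2)}. Then there is an analytic family
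\[
(W(\varepsilon),\lambda(\varepsilon),\zeta(\varepsilon))\in\cB^3\times\R_+\times\R_+
\]
of solutions of \eqref{per}, equal to $(0,\lambda_o,\zeta_0)$ at $\varepsilon=0$, such that $\s(\lambda(\varepsilon))+W(\varepsilon)$ is an oscillation for all small $\varepsilon>0$.
\end{theo}

\begin{proof}
We perform the Lyapunov--Schmidt reduction of \eqref{per}, choosing complements separately in each Fourier mode. By (H1) the average does not contribute to the kernel, and each mode has index $0$. We obtain a real-analytic equation $f(x,\lambda,\zeta)=0$ with $x,f\in\C^d$ and $f(0,\lambda,\zeta)=0$. Time shifts act on $x$ and $f$ with the same positive weights $k$. The block of weight $k$ of $D_xf(0,\lambda,\zeta)$ is $M_k(\ii k\zeta,\lambda)$, where $M_k(\sigma,\lambda)$ is the Schur complement of $\sigma+L_\lambda$ near $(\ii k\zeta_0,\lambda_o)$. Its determinant is holomorphic in $\sigma$. Its zeros are the eigenvalues of $-L_\lambda$, with their algebraic multiplicities.

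Let $D=\{|\lambda-\lambda_o|\le\delta_1,\ |\zeta-\zeta_0|\le\delta_2\}$ with $0<\delta_1\ll\delta_2\ll1$. By (H2) and Lemma \ref{spec}(a), all blocks are invertible on $\partial D$. Consider $\det M_1(t+\ii\zeta,\lambda)$ on the box $[0,\delta_2]\times D$. It does not vanish on the faces $t=\delta_2$ and $\zeta=\zeta_0\pm\delta_2$. So its winding number around the face $t=0$ is, up to sign, the difference of its winding numbers around the faces $\lambda=\lambda_o\pm\delta_1$. By the argument principle and (H2), this difference is non-zero.

Lemma \ref{top} gives zeros of $f$ with $(\lambda,\zeta)\in D$ and $x\ne0$ arbitrarily small. As $D$ is arbitrarily small, $(0,\lambda_o,\zeta_0)$ lies in the closure of the semianalytic set $\{f=0,\ x\ne0\}$. By the curve selection lemma \cite{Loj}, it is the endpoint of an analytic arc in this set.
\end{proof}

We can now state our main result. Stability and instability are meant in the nonlinear sense of Definition \ref{stab}.

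\begin{theo}\label{main}
Assume {\rm(H3)}. The following properties hold for $(r,\lambda)$ in a neighborhood of $(0,\lambda_o)$.

\smallskip\noindent
{\rm(a) Equilibria.} The equilibrium $\s(\lambda)$ is asymptotically stable if $\kappa(\lambda)<0$, and unstable if $\kappa(\lambda)>0$.

\smallskip\noindent
{\rm(b) Oscillations.} An oscillation \eqref{osc} is orbitally asymptotically stable with asymptotic phase if $\gamma_r(r,\lambda)<0$. It is unstable if $\gamma_r(r,\lambda)>0$.

\smallskip\noindent
{\rm(c) Exchange of stability.} Let $\kappa'(\lambda_o)\ne0$. Then the oscillations \eqref{osc} form a single branch $\lambda=\lambda(r)$, with $\lambda(r)$ even and analytic. Unless $\lambda(r)\equiv\lambda_o$, exactly one of the following holds for all small $r>0$.
\begin{itemize}
\item[(i)] \emph{Supercritical case, $\kappa(\lambda(r))>0$.} The equilibrium is unstable, and the oscillation is orbitally asymptotically stable with asymptotic phase.
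\item[(ii)] \emph{Subcritical case, $\kappa(\lambda(r))<0$.} The equilibrium is asymptotically stable, and the oscillation is unstable.
\end{itemize}
\end{theo}

\begin{proof}
(a) If $\kappa(\lambda)>0$, Theorem \ref{lin}(b) applies. For the other claim it suffices, by Theorem \ref{lin}(a), to show that there are no exponents. Suppose that $\lambda_n\to\lambda_o$, $\kappa(\lambda_n)<0$, and that $\s(\lambda_n)$ has an exponent $\sigma_n$. By Lemma \ref{spec}, the $\sigma_n$ are bounded and eventually non-zero. Let $\sigma$ be a limit point.

If $\sigma\ne0$, then $\sigma+L_o$ is not invertible, so $\sigma=\pm\ii\zeta_0$. By simplicity $\Re\sigma_n=\kappa(\lambda_n)<0$ along a subsequence, which is impossible. If $\sigma=0$, regard the eigenvectors as constant elements of $\cE$, normalized in $\cX$. By Lemma \ref{comp}(b) they have a non-zero weak limit point. Then $0$ is an exponent of $\s_o$, against (H3).

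(b) Combine Proposition \ref{crit} with Theorem \ref{lin}.

(c) By \eqref{kappa}, $\gamma_\lambda(0,\lambda_o)=\kappa'(\lambda_o)\ne0$. So the equation $\gamma=0$ defines an even analytic function $\lambda(r)$. If it is not constant, then $\lambda(r)-\lambda_o=cr^{2k}(1+o(1))$ for some $c\ne0$ and $k\ge1$. Hence
\[
r\gamma_r=-\gamma_\lambda\,r\lambda'(r)=-2k\,\kappa(\lambda(r))\,(1+o(1)),
\]
and $\kappa(\lambda(r))$ has the sign of $c\,\kappa'(\lambda_o)$. Now apply (a) and (b).
\end{proof}

\begin{rem}
Under the hypotheses of (c), the main theorem of \cite{BGG} applies. By Stokes regularity and the uniqueness statement of that theorem, its branch is the one considered here. If the equilibrium loses stability as $\lambda$ increases, case (i) is the case $\lambda(r)>\lambda_o$.
\end{rem}

\begin{rem}
The absence of exponents with positive real part in (H3) is necessary for the stability statements. If $\s_o$ has such an exponent, then $z+Q_o$ fails to be invertible on $\cE$ at an isolated point of $\Re z>0$. For nearby motions, $Q(z)$ is close to $z+Q_o$ in operator norm. By the maximum principle it cannot be invertible throughout a small disc around that point. Theorem \ref{lin}(b) then shows that all nearby motions are unstable.
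\end{rem}

\appendix
\section{A Topological Lemma}

The following fact is known in equivariant bifurcation theory \cite{CMY,Ize}. We include a short proof.

\begin{lem}\label{top}
Let the circle act on $\C^d$ by $x_i\mapsto e^{\ii k_i\tau}x_i$, with integers $k_i\ge1$, and let $D\subset\R^2$ be a closed rectangle. Let $f(x,p)\in\C^d$ be equivariant and $C^1$ for $x$ near $0$ and $p\in D$, with $f(0,p)=0$. Assume that $D_xf(0,p)$ is invertible on $\partial D$, and that the determinant of its block of some weight $k$ has non-zero winding number there. Then for every small $\varepsilon>0$ the map $f$ has a zero with $|x|=\varepsilon$ and $p\in D$.
\end{lem}

\begin{proof}
Take the largest such $k$, and restrict $f$ to the fixed space of the shift by $2\pi/k$. After dividing the weights by $k$, we may assume that $k_1=1$, that the block of weight $1$ has winding number $n\ne0$, and that the other blocks have winding number $0$.

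Loops of invertible complex matrices are classified by the winding number of the determinant. Hence, on $\{|x|=\varepsilon\}\times\partial D$, the map $f$ is homotopic through non-vanishing equivariant maps to $(\omega(p)x_1,x_2,\dots,x_d)$. Here $\omega:D\to\C$ has a single zero, of index $n$.

For $y\in S^{2d-1}$, substitute for $x$ the vector $(y_i^{k_i})_i$ rescaled to length $\varepsilon$. Equivariant maps become sections of the complex vector bundle with fiber $\C^d$ associated with $S^{2d-1}\times D\to\C P^{d-1}\times D$. The base is compact and oriented, of real dimension $2d$. Up to a positive factor, the model section is $(\omega(p)y_1,y_2^{k_2},\dots,y_d^{k_d})$. It has exactly one zero, of index $\pm nk_2\cdots k_d\ne0$. So the relative Euler number of the boundary section is non-zero, and every extension of it has a zero.
\end{proof}

\end{document}
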